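\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amscd}
\usepackage{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{defini}[teo]{Definition}
\newtheorem{con}[teo]{Condition}
\newtheorem{conv}[teo]{Convention}

\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\PGL}{{\rm PGL}}
\newcommand{\PSL}{{\rm PSL}}
\newcommand{\Gal}{{\rm Gal}}
\newcommand{\End}{{\rm End}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Ad}{{\rm Ad}}
\newcommand{\Th}{{\rm Th}}
\newcommand{\ab}{{\rm ab}}
\newcommand{\ad}{{\rm ad}}
\newcommand{\spe}{{\rm sp}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\nr}{nr}
\DeclareMathOperator{\supp}{supp}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\HH}{{\mathbb H}}
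\newcommand{\AAA}{{\mathbb A}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\OOO}{{\mathcal O}}

\newenvironment{proof}{\trivlist\item[\hskip\labelsep{\bf Proof.}]}{~\hspace{\fill}~$\square$\endtrivlist}

\title{A direct proof of categoricity for modular and Shimura curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Daw and Harris proved that the uniformisation of a modular or Shimura curve is determined, up to a field automorphism, by its algebraic relations with the Hecke action, and that the associated $\cL_{\omega_1,\omega}$-sentence is categorical. We give a short Galois-theoretic proof. The isomorphism is built by one transfinite induction, in one direction only. A commutator argument replaces both the theory of quasiminimal excellence and the open image theorems for products.
\end{abstract}

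\section{Introduction}

Let $B$ be a quaternion algebra over $\QQ$ that splits over $\RR$, and let $G$ be its multiplicative group, regarded as an algebraic group over $\QQ$. The quotient of the upper half-plane $\HH$ by a congruence subgroup $\Gamma$ is a component of a Shimura variety, with a canonical model $S$ over $\QQ^{\ab}$. One calls $S$ a {\it modular curve} if $B={\rm M}_2(\QQ)$ and a {\it Shimura curve} if $B$ is a division algebra. Write
\begin{align*}
p:\HH\rightarrow S(\CC)
\end{align*}
for the uniformisation and $\Sigma$ for the set of images of the special points. Let $k:=\QQ^{\ab}(\Sigma)$ be the field generated by their coordinates.

The countable group $\cG:=G^{\ad}(\QQ)^+$ acts on $\HH$, and three properties of $p$ can be stated using only this action and the field $k$. The {\it standard fibres} condition describes its fibres, the {\it special points} condition gives its values at the special points, and the {\it modularity} condition lists the algebraic relations between the functions $p(g\tau)$ for $g\in\cG$ (see Section \ref{axioms}). Daw and Harris showed that these properties characterise $p$ (\cite{DH}, Theorem 1.1):

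\begin{teo}\label{main}
For any modular or Shimura curve $S$, and any map of sets $q:\HH\rightarrow S(\CC)$ obeying these three conditions, there are a $\cG$-equivariant bijection $\varphi$ and an automorphism $\sigma$ of $\CC$ over $k$ making the following square commute:
\begin{center}
$\begin{CD}
\HH @>\varphi>> \HH\\
@VVp V @VVq V\\
S(\CC) @>\sigma>> S(\CC).
\end{CD}$
\end{center}
\end{teo}

They deduce this from a statement in model theory. Regard $p$ as a two-sorted structure $\bf p$. Let $\Th^{\infty}_{\sf SF}({\bf p})$ consist of its first order theory, the standard fibres condition, and the requirement that the field have infinite transcendence degree. Then (\cite{DH}, Theorem 5.1):

\begin{teo}\label{mainmodel}
Up to isomorphism, $\Th^{\infty}_{\sf SF}({\bf p})$ has exactly one model of each infinite cardinality.
\end{teo}

We give a new proof of both theorems. We construct $\sigma$ one Hecke orbit at a time. To treat the orbit of a point $z$, we need the Galois group that fixes all the earlier orbits to have large image in the representation attached to $z$. There may be uncountably many earlier orbits. With a suitable ordering, however, all but finitely many of them are defined over one of finitely many algebraically closed fields, none of which contains $z$. Each of these fields, each remaining orbit, and the field $k$ is fixed by a normal subgroup with large image. {\it A finite intersection of such subgroups still has large image, because $N\cap N'$ contains $[N,N']$.} So the constraints can be examined one at a time.

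The proof in \cite{DH}, which extends Harris's treatment of the $j$-function \cite{H} within a programme of Zilber \cite{Z}, is organised differently. It establishes quantifier elimination and two homogeneity properties, and then appeals to quasiminimal excellence \cite{K}, \cite{BHHKK}. Homogeneity comes from two open image statements for products, obtained from theorems of Ribet \cite{R}, Ohta \cite{O} and Cadoret \cite{C} by specialisation and Goursat's lemma. The same model theory underlies \cite{DZ} and the work of Baldwin and Nagloo on non-arithmetic groups \cite{BN}; see \cite{BV} for a survey. Eterovi\'c \cite{E} gives an alternative using the stability theory of Bays, Hart and Pillay \cite{BHP}, and for curves takes the open image statements from \cite{DH}. We use none of this model theory and quote no open image theorem for products. The two kinds of curve are treated together, and $\Gamma$ may have torsion throughout.

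Several of our ideas are borrowed. Ordering a construction by the finite subsets of a basis comes from Shelah's independent systems (\cite{Sh}, Chapter XII), applied to covers in \cite{BZ}, \cite{BHP} and \cite{E}. Ribet (\cite{R}, \S3) uses commutators to pass from pairs of representations to arbitrary products. Daw and Harris use them to adjoin $\Sigma$, and it is from \cite{DH} that we take the principle that a large Galois image reduces a Hecke orbit to finitely many constraints. Lemma \ref{pair} adapts Serre's argument for two elliptic curves (\cite{S2}, \S6). What appears to be new is that commutators also handle several algebraically closed fields at once, which is the task previously left to excellence.

The deep results that we quote are the open image theorem of Serre and Ohta, for a single point over a number field, and Faltings's isogeny theorem. Both are also used in \cite{DH}. Input of this kind is unavoidable, since categoricity itself implies an open image theorem (\cite{DH}, Theorem 4.1).

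\section{Shimura varieties}

This section recalls standard material: see \cite{M} for canonical models, and \cite{D}, \S4 and \cite{Bu} for the moduli problem. We write $\tr$ and $\nr$ for the reduced trace and norm, so that $\cG=B^{\times}_+/\QQ^{\times}$, where $B^{\times}_+$ is the group of elements of positive norm. The group $\Gamma$ is the intersection of $B^{\times}_+$ with a compact open subgroup of $G(\AAA_f)$, and we use the same letter for its image in $\cG$.

\begin{conv}
The letters $F$ and $F'$ denote algebraically closed fields containing $k$. For a subfield $K\subset F$ we put $\Delta_K:=\Gal(\overline{K}/K)$, where $\overline{K}$ is the algebraic closure of $K$ in $F$.
\end{conv}

If $K$ is finitely generated over $k$, then $\overline{K}$ embeds in $\CC$ over $k$. Algebraic assertions about finitely many $F$-points may therefore be checked over $\CC$.

\subsection{Modular and Shimura curves}\label{curves}

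Fix a maximal order $\OOO\subset B\subset{\rm M}_2(\RR)$. For $n\geq3$, abelian surfaces $A$ with an action of $\OOO$ and an $\OOO$-linear isomorphism $\OOO/n\OOO\cong A[n]$ have a fine moduli scheme $M_n$ over $\QQ$, which is the canonical model of level $n$. The surfaces
\begin{align*}
A_{\tau}:=\CC^2/\OOO\tbinom{\tau}{1}\qquad(\tau\in\HH),
\end{align*}
with their evident level structures, make up a geometrically irreducible component $Y_n$, defined over $\QQ^{\ab}$. Its complex points are $\Gamma(n)\backslash\HH$, where $\Gamma(n)$ consists of the elements of $1+n\OOO$ of norm $1$. In the modular case $A_\tau$ is the square of an elliptic curve.

Given $g\in\cG$, the map $\tau\mapsto p(g\tau)$ is induced, for all sufficiently divisible $n$, by a finite surjective morphism $\pi_g:Y_n\rightarrow S$ over $\QQ^{\ab}$ (\cite{M}, Theorem 13.6). For a tuple $\bar{g}=(g_1,\ldots,g_r)$, let $Z_{\bar{g}}\subset S^r$ be the image of $(\pi_{g_1},\ldots,\pi_{g_r})$. It is a closed curve defined over $\QQ^{\ab}$, and its complex points are the tuples $(p(g_1\tau),\ldots,p(g_r\tau))$. Fix $m\geq3$ such that $\pi_1$ is defined on $Y:=Y_m$, and put
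\begin{align*}
\tilde{Y}(F):=\varprojlim_{m\mid n}Y_n(F).
\end{align*}
The transition maps are finite and surjective, and every $\pi_g$ defines a map on $\tilde{Y}(F)$. A point lies {\it above} $z\in S(F)$ if $\pi_1$ sends it to $z$.

The {\it Hecke orbit} of $z\in S(F)$ is the set of $w$ such that $(z,w)\in Z_{(1,g)}(F)$ for some $g$. The Hecke orbit of $p(\tau)$ is $p(\cG\tau)$, so Hecke orbits partition $S(F)$. Points in the orbit of $z$ are algebraic over $k(z)$.

Let $\Phi(z)$ be the set of families $(z_g)_{g\in\cG}$ in $S(F)$ such that $z_1=z$ and $(z_{g_1},\ldots,z_{g_r})\in Z_{\bar{g}}(F)$ for every $\bar{g}$. Each $z_g$ has finitely many possible values, so $\Phi(z)$ is a profinite space. The group $\Delta_{k(z)}$ acts on it continuously.

\begin{lem}\label{onto}
The map $(\pi_g)_{g\in\cG}$ sends the points of $\tilde{Y}(F)$ above $z$ onto $\Phi(z)$.
\end{lem}

\begin{proof}
These points form a profinite space. Given $(z_g)\in\Phi(z)$, any finitely many of the closed conditions $\pi_g(\tilde{y})=z_g$ have a common solution in it, by the definition of $Z_{\bar{g}}$. By compactness they all do.
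\end{proof}

\subsection{Special points}\label{special}

A non-trivial element of $\cG$ fixes at most one point of $\HH$. The points with non-trivial stabiliser are the {\it special} points, and they form a countable set $\HH^{\spe}$. The stabiliser of a special point $\tau$ is $E^{\times}/\QQ^{\times}$ for an imaginary quadratic field $E\subset B$. By the definition of a canonical model, $p(\tau)$ is rational over $E^{\ab}$. Since $E\subset\QQ^{\ab}$, it follows that {\it $k$ is an abelian extension of $\QQ^{\ab}$}. We call a point of $S(F)$ special if it lies in $\Sigma=p(\HH^{\spe})$, which is a union of Hecke orbits. A point of $Y(F)$ is special if it lies above $\Sigma$.

The non-zero $B$-linear elements of $\Hom(A_{\tau},A_{\tau'})\otimes\QQ$ correspond to the $b\in B^{\times}_+$ with $b\tau'=\tau$. Suppose that $\tau$ is not special. Then the centraliser of $B$ in $\End(A_\tau)\otimes\QQ$ is $\QQ$, so $\End(A_\tau)\otimes\QQ=B$. By the Skolem--Noether theorem, any isogeny $A_\tau\rightarrow A_{\tau'}$ can then be modified to be $B$-linear. Hence {\it $A_\tau$ and $A_{\tau'}$ can be isogenous only if $\tau'\in\cG\tau$}.

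\subsection{Galois representations}\label{galois}

Let $U=\prod_\ell U_\ell$ be the unit group of $\OOO\otimes\hat{\ZZ}$, and let $U^1=\prod_\ell U^1_\ell$ be the subgroup of norm $1$. For almost all primes $\ell$ we identify $U_\ell$ and $U^1_\ell$ with $\GL_2(\ZZ_\ell)$ and $\SL_2(\ZZ_\ell)$.

\begin{defini}
A closed subgroup of $U$ is large if it contains an open subgroup of $U^1$.
\end{defini}

A point $y\in Y(F)$ gives a surface $A_y$ over the field of definition $\QQ(y)$ of $y$ in $M_m$. Its Tate module is free of rank one over $\OOO\otimes\hat{\ZZ}$, and we identify the group of $\OOO$-linear automorphisms of this module with $U$. For $K\supset\QQ(y)$ we obtain
\begin{align*}
\rho_y=(\rho_{y,\ell})_\ell:\Delta_K\rightarrow U.
\end{align*}
The norm of $\rho_y$ is the cyclotomic character, by the Weil pairing, and the character of the rational Tate module $V_\ell A_y$ is $2\tr\rho_{y,\ell}$.

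The points of $\tilde{Y}(F)$ above $y$ are generators of the Tate module. By strong approximation, they form one free orbit under the open subgroup $U^1(m)\subset U^1$ of elements congruent to $1$ modulo $m$. If $K\supset\QQ^{\ab}$, then $\Delta_K$ acts on them through $\rho_y$. This has two consequences.

\begin{enumerate}
\item[(G1)] If $K\supset\QQ^{\ab}(y)$ and $\rho_y(\Delta_K)$ is large, then $\Delta_K$ has finitely many orbits on the points of $\tilde{Y}(F)$ above $y$.
\item[(G2)] If $F_0\subset F$ is algebraically closed and $y\notin Y(F_0)$, then $\rho_y(\Delta_{F_0(y)})=U^1(m)$. Indeed, $y$ is a generic point of $Y$ over $F_0$ and every $Y_n$ is irreducible over $F_0$, so the action on the points above $y$ is transitive.
\end{enumerate}

We shall quote the following two theorems.

\begin{teo}\label{SO}
{\bf(Serre \cite{S2}, Th\'eor\`eme 3; Ohta \cite{O})} If $K\supset\QQ(y)$ is a number field and $\End_{\overline{K}}(A_y)\otimes\QQ=B$, then $\rho_y(\Delta_K)$ is open in $U$.
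\end{teo}

\begin{teo}\label{Fal}
{\bf(Faltings \cite{F})} Let $A$ and $A'$ be abelian varieties over a finitely generated extension $K$ of $\QQ$. If, for some $\ell$, the representations $V_\ell A$ and $V_\ell A'$ of $\Delta_K$ have the same character, then $A$ and $A'$ are isogenous.
\end{teo}

For such $A$ and $K$, we also use two classical facts about Frobenius elements, taken at the closed points of a normal model of $K$ over $\ZZ[1/\ell]$ on which $A$ has good reduction. They are dense in the image of $\Delta_K$ on $V_\ell A$ (Chebotarev; see \cite{S3}). The trace of each on $V_{\ell'}A$ is an integer independent of the prime $\ell'$, provided that $\ell'$ is not the residue characteristic (Weil).

\section{Model theory}

We consider two-sorted structures $(D,F,q)$. Here $D$ is a $\cG$-set, with a function symbol for each element of $\cG$, the field $F$ has a constant for each element of $k$, and $q$ is a map $D\rightarrow S(F)$. An isomorphism $(D,F,q)\rightarrow(D',F',q')$ consists of an equivariant bijection $\varphi:D\rightarrow D'$ and a $k$-isomorphism $\sigma:F\rightarrow F'$ such that $q'\circ\varphi=\sigma\circ q$. The structure $\bf p$ is $(\HH,\CC,p)$.

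\subsection{Axiomatisation}\label{axioms}

\begin{defini}
A cover is a structure $(D,F,q)$ satisfying the following.
\begin{enumerate}
\item[(1)] Standard fibres: if $q(x)=q(x')$, then $x'\in\Gamma x$.
\item[(2)] Special points: the set of points of $D$ with non-trivial stabiliser is identified, as a $\cG$-set, with $\HH^{\spe}$, and $q=p$ on this set.
\item[(3)] Modularity: for every tuple $\bar{g}$,
\begin{align*}
\{(q(g_1x),\ldots,q(g_rx)):x\in D\}=Z_{\bar{g}}(F).
\end{align*}
\end{enumerate}
\end{defini}

The hypothesis of Theorem \ref{main} is that (1) and (3) hold and that $q=p$ on $\HH^{\spe}$, so $(\HH,\CC,q)$ is a cover. Every model of $\Th^{\infty}_{\sf SF}({\bf p})$ is a cover too. Indeed, (3) is first order. For (2), the first order theory says that each $g\neq1$ has at most one fixed point. It also records which elements have one, which pairs share it, and the value of $q$ there.

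For $x\in D$, write $\tilde{q}(x):=(q(gx))_{g\in\cG}$.

\begin{lem}\label{orbits}
Let $(D,F,q)$ be a cover.
\begin{enumerate}
\item[(1)] The map $q$ induces a bijection from the $\cG$-orbits in $D$ to the Hecke orbits in $S(F)$. The free orbits correspond to the non-special ones.
\item[(2)] For $z\in S(F)$, the families $\tilde{q}(x)$ with $q(x)=z$ are dense in $\Phi(z)$.
\end{enumerate}
\end{lem}

\begin{proof}
By modularity, $q$ is surjective and $q(\cG x)$ lies in the Hecke orbit of $q(x)$. Conversely, if $(q(x),w)\in Z_{(1,g)}(F)$, then this pair is $(q(x'),q(gx'))$ for some $x'$. Here $x'\in\Gamma x$, so $w\in q(\cG x)$. Distinct orbits have disjoint images because the fibres are standard, and the orbits that are not free have image $\Sigma$. This proves (1). A basic open subset of $\Phi(z)$ prescribes finitely many coordinates, so (2) is immediate from modularity.
\end{proof}

\subsection{Existence}

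\begin{lem}\label{exist}
There is a cover over every $F$.
\end{lem}

\begin{proof}
For each non-special Hecke orbit $c\subset S(F)$, choose $z\in c$ and a $k$-embedding $\iota_c:\overline{k(z)}\rightarrow\CC$. Then $\iota_c(c)=p(\cG\tau_c)$ for some non-special $\tau_c$. Let $D$ be the disjoint union of $\HH^{\spe}$ and the sets $\cG\tau_c$. Define $q$ to be $p$ on $\HH^{\spe}$ and $\iota_c^{-1}\circ p$ on $\cG\tau_c$. The components of a point of $Z_{\bar{g}}(F)$ lie in a single Hecke orbit. The axioms can therefore be checked orbit by orbit, where they are inherited from $p$.
\end{proof}

\section{Categoricity}

\subsection{A sufficient condition}

Let $T$ be a transcendence basis of $F$ over $k$. For $t\in T$, let $F_t$ be the algebraic closure of $k(T\setminus\{t\})$ in $F$. The {\it support} $\supp(z)$ of $z\in S(F)$ is the smallest $I\subset T$ such that $z$ is algebraic over $k(I)$. It is finite, it depends only on the Hecke orbit of $z$, and
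\begin{align*}
t\in\supp(z)\iff z\notin S(F_t).
\end{align*}

\begin{con}\label{C}
For any $F$ and $T$, let $z,w_1,\ldots,w_s\in S(F)$ be non-special points in distinct Hecke orbits, where $s\geq0$. Let $L$ be the field generated by
\begin{enumerate}
\item[(1)] $k(T)$ and the coordinates of $z$,
\item[(2)] the fields $F_t$ for $t\in\supp(z)$,
\item[(3)] the coordinates of all points in the Hecke orbits of the $w_i$.
\end{enumerate}
Then $\Gal(F/L)$ has finitely many orbits on $\Phi(z)$.
\end{con}

We verify this condition in Section \ref{arith}.

\begin{teo}\label{iso}
Assume Condition \ref{C}. If $F$ and $F'$ have the same transcendence degree, then any two covers $(D,F,q)$ and $(D',F',q')$ are isomorphic.
\end{teo}

\begin{proof}
Choose transcendence bases $T$ and $T'$, and a $k$-isomorphism $\sigma_0:k(T)\rightarrow k(T')$. Every extension of $\sigma_0$ to a subfield of $F$, with values in $F'$, extends further to an isomorphism $F\rightarrow F'$.

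{\it The ordering.} Well-order the finite subsets of $T$ so that smaller sets come first. List the non-special Hecke orbits $c_\alpha$ in the order of their supports. Only countably many have a given support, and we list those in order type at most $\omega$. Then only finitely many predecessors of $c_\alpha$ have the same support as $c_\alpha$. The support of any other predecessor $c_\beta$ is a different set of no greater size, so it omits some $t\in\supp(c_\alpha)$, and $c_\beta\subset S(F_t)$.

Choose $x_\alpha\in D$ with $z_\alpha:=q(x_\alpha)\in c_\alpha$. Let $L_\alpha$ be generated over $k(T)$ by the coordinates of the points of all the $c_\beta$ with $\beta<\alpha$. We have just seen that $L_\alpha(z_\alpha)$ lies in a field $L$ of the form in Condition \ref{C}, with $z=z_\alpha$. Hence $\Gal(F/L_\alpha(z_\alpha))$ has finitely many orbits on $\Phi(z_\alpha)$. These orbits are compact, so each is open. Let $\Omega_\alpha$ be the one containing $\tilde{q}(x_\alpha)$.

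{\it The induction.} We construct compatible embeddings $\sigma_\alpha:L_\alpha\rightarrow F'$ and points $x'_\alpha\in D'$ such that
\begin{align}\label{match}
\sigma_{\alpha+1}(\tilde{q}(x_\alpha))=\tilde{q}'(x'_\alpha).
\end{align}
At limit stages we take unions. Given $\sigma_\alpha$, extend it to an isomorphism $\psi:F\rightarrow F'$. Then $\psi(\Omega_\alpha)$ is a non-empty open subset of $\Phi(\psi(z_\alpha))$. By Lemma \ref{orbits}(2) it contains some $\tilde{q}'(x'_\alpha)$. That is,
\begin{align*}
\tilde{q}'(x'_\alpha)=\psi\delta(\tilde{q}(x_\alpha))\quad\text{for some }\delta\in\Gal(F/L_\alpha(z_\alpha)).
\end{align*}
Let $\sigma_{\alpha+1}$ be the restriction of $\psi\delta$ to $L_{\alpha+1}$. It extends $\sigma_\alpha$ and satisfies (\ref{match}).

{\it The isomorphism.} Extend the union of the $\sigma_\alpha$ to an isomorphism $\sigma:F\rightarrow F'$. As $\sigma$ fixes $k$, it matches the non-special Hecke orbits in $S(F)$ with those in $S(F')$. By Lemma \ref{orbits}(1), the $x_\alpha$ and the $x'_\alpha$ are therefore systems of representatives for the free orbits in $D$ and in $D'$. Define $\varphi(gx_\alpha):=gx'_\alpha$, and let $\varphi$ be the identity on $\HH^{\spe}$. This is an equivariant bijection. The equality $q'\circ\varphi=\sigma\circ q$ holds on the free orbits by (\ref{match}), and on $\HH^{\spe}$ because $\sigma$ fixes $\Sigma$.
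\end{proof}

\subsection{Deduction of the main theorems}

\begin{cor}\label{deduce}
Condition \ref{C} implies Theorems \ref{main} and \ref{mainmodel}.
\end{cor}

\begin{proof}
For Theorem \ref{main}, apply Theorem \ref{iso} to $(\HH,\CC,p)$ and $(\HH,\CC,q)$.

In any cover, $q$ is surjective with countable fibres. So if the transcendence degree is infinite, it equals the cardinality of the cover. This gives uniqueness in Theorem \ref{mainmodel}. For existence, Lemma \ref{exist} provides a cover $\bf q$ of any given infinite transcendence degree. By the L\"owenheim--Skolem theorem, $\bf p$ and $\bf q$ have countable elementary substructures of infinite transcendence degree. These are covers, so they are isomorphic. Hence $\bf q$ satisfies the first order theory of $\bf p$.
\end{proof}

\section{Arithmetic}\label{arith}

It remains to verify Condition \ref{C}. We write $B_\ell:=B\otimes\QQ_\ell$, and $[N,N']$ for the closed subgroup generated by the commutators of elements of $N$ with elements of $N'$.

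\subsection{Large subgroups}

\begin{lem}\label{crit}
Let $H\subset U$ be a closed subgroup normalised by an open subgroup of $U^1$. Suppose that the image of $H$ in $U_\ell$ contains a non-scalar element for every $\ell$, and that its image in $\GL_2(\FF_\ell)$ does so for almost all $\ell$. Then $H$ is large.
\end{lem}

\begin{proof}
Let $V=\prod V_\ell$ be an open subgroup of $U^1$ normalising $H$. Regard $U^1_\ell$ as a subgroup of $U$ and put $H_\ell:=H\cap U^1_\ell$. This group is normalised by $V_\ell$, and it contains $[h,v]=[h_\ell,v]$ for all $h\in H$ and $v\in V_\ell$.

If $h_\ell$ is not scalar, its centraliser in $V_\ell$ is not open, so there are infinitely many such commutators. The Lie algebra of $H_\ell$ is therefore a non-zero ideal of the simple Lie algebra of $U^1_\ell$. Hence $H_\ell$ is open in $U^1_\ell$.

For almost all $\ell$ we have $V_\ell=\SL_2(\ZZ_\ell)$, and the image of $H_\ell$ in $\SL_2(\FF_\ell)$ is normal. It is not central, because $\PSL_2(\FF_\ell)$ has trivial centraliser in $\PGL_2(\FF_\ell)$. For $\ell\geq5$ it is therefore all of $\SL_2(\FF_\ell)$, and the only closed subgroup of $\SL_2(\ZZ_\ell)$ with this image is $\SL_2(\ZZ_\ell)$ itself (\cite{S1}, IV, \S3.4, Lemma 3). Thus $H$ contains the open subgroup $\prod H_\ell$ of $U^1$.
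\end{proof}

\begin{lem}\label{filter}
Let $\rho:\Delta\rightarrow U$ be a continuous homomorphism from a profinite group. If two closed normal subgroups $N$ and $N'$ of $\Delta$ have large image, then so do $[N,N']$ and $N\cap N'$.
\end{lem}

\begin{proof}
Choose an open subgroup $V=\prod V_\ell$ of $U^1$ inside $\rho(N)\cap\rho(N')$. The group $\rho([N,N'])$ is normalised by $V$ and contains every $[V_\ell,V_\ell]$. Now $[V_\ell,V_\ell]$ is not scalar, since the Lie algebra of $V_\ell$ is not abelian, and it maps onto $\SL_2(\FF_\ell)$ for almost all $\ell$. So Lemma \ref{crit} applies. Finally, $[N,N']\subset N\cap N'$ by normality.
\end{proof}

\subsection{One and two points}

\begin{lem}\label{one}
If $y\in Y(F)$ is not special and $K\supset\QQ(y)$ is finitely generated over $\QQ$, then $\rho_y(\Delta_K)$ is open in $U$.
\end{lem}

\begin{proof}
The image of $\Delta_K$ in $\Delta_{\QQ(y)}$ is open, so we may take $K=\QQ(y)$. If $y$ is algebraic, apply Theorem \ref{SO}. Otherwise the image contains $U^1(m)$ by (G2), and its norm, the image of the cyclotomic character, is open in $\hat{\ZZ}^{\times}$.
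\end{proof}

\begin{lem}\label{pair}
Let $y,y'\in Y(F)$ lie above non-special points in distinct Hecke orbits, and let $K\supset\QQ(y,y')$ be finitely generated over $\QQ$. Then the kernel of $\rho_{y'}$ in $\Delta_K$ has large image under $\rho_y$.
\end{lem}

\begin{proof}
Write $\rho:=\rho_y$, $\rho':=\rho_{y'}$ and $H:=\rho(\ker\rho')$. Both representations have open image, by Lemma \ref{one}. Enlarging $K$ can only shrink $H$. We may therefore assume that $\rho'(\Delta_K)$ is a product $W=\prod_rW_r$ over the primes $r$, where $W_r=\GL_2(\ZZ_r)$ for almost all $r$ and $W_r$ is an open pro-$r$ subgroup of $U_r$ for the others. Since $H$ is normal in $\rho(\Delta_K)$, it suffices to check the two non-scalar hypotheses of Lemma \ref{crit}. We use the class function $\theta(u):=\tr(u)^2/\nr(u)$, which is invariant under scaling.

\begin{enumerate}
\item[(a)] {\it The functions $\theta\circ\rho_\ell$ and $\theta\circ\rho'_\ell$ are distinct for every $\ell$, and distinct modulo $\ell$ for almost all $\ell$.}

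The norms of $\rho$ and $\rho'$ agree, so we must compare the squares of the traces. Suppose that these agree at some $\ell$. On a small open subgroup of $\Delta_K$ both traces are close to $2$, so they are equal there. By Theorem \ref{Fal}, $A_y$ and $A_{y'}$ become isogenous over a finite extension of $K$, contrary to Section \ref{special}. This proves the first assertion. Apply it at one prime, and use the density of Frobenius elements for $A_y\times A_{y'}$. We find a Frobenius element whose traces $a,a'\in\QQ$ satisfy $a^2\neq a'^2$. These are its traces at all but one prime $\ell$, and $a^2\not\equiv a'^2$ modulo almost all $\ell$.

\item[(b)] {\it The image of $H$ in $U_\ell$ is never scalar.}

Otherwise $\rho_\ell$ modulo scalars is $f\circ\rho'$, for a continuous homomorphism $f:W\rightarrow B_\ell^{\times}/\QQ_\ell^{\times}$ with open image. For $r\neq\ell$, the group $f(W_r)$ is both virtually pro-$r$ and virtually pro-$\ell$, hence finite. Being normal in $f(W)$, it is centralised by an open subgroup. So it acts trivially on the Lie algebra $B_\ell/\QQ_\ell$, and is therefore trivial. Thus $f$ factors through $W_\ell$. Its differential $B_\ell\rightarrow B_\ell/\QQ_\ell$ is surjective, and so induces an automorphism of $B_\ell/\QQ_\ell$ that intertwines $\Ad(u)$ and $\Ad(f(u))$ for $u\in W_\ell$. The trace of $\Ad(u)$ on $B_\ell/\QQ_\ell$ is $\theta(u)-1$. Hence $\theta\circ\rho_\ell=\theta\circ\rho'_\ell$, contradicting (a).

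\item[(c)] {\it The image of $H$ in $\GL_2(\FF_\ell)$ is scalar for only finitely many $\ell$.}

Suppose that it is scalar for a prime $\ell\geq5$ at which $\rho_\ell$ and $\rho'_\ell$ both map onto $\GL_2(\ZZ_\ell)$. The projective reduction of $\rho_\ell$ is then $f\circ\rho'$, for a continuous surjection $f:W\rightarrow\PGL_2(\FF_\ell)$. Every non-trivial normal subgroup of the target contains the simple group $\PSL_2(\FF_\ell)$. This is not a composition factor of any finite quotient of $W_r$ for $r\neq\ell$, nor of the prosolvable kernel of $W_\ell\rightarrow\PGL_2(\FF_\ell)$. So $f$ kills these normal subgroups of $W$ and induces an automorphism of $\PGL_2(\FF_\ell)$. Every such automorphism is inner, so $\theta\circ\rho_\ell\equiv\theta\circ\rho'_\ell$ modulo $\ell$. By (a), this leaves finitely many $\ell$.
\end{enumerate}
\end{proof}

\subsection{Condition \ref{C} for modular and Shimura curves}

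Let $z$, $w_1,\ldots,w_s$ and $L$ be as in Condition \ref{C}. Only finitely many points $y\in Y(F)$ lie above $z$, and the maps $\pi_g$ are defined over $k$. By Lemma \ref{onto} and (G1), it is enough to find, for each such $y$, a closed subgroup of $\Gal(F/L(y))$ with large image under $\rho_y$.

Let $y_1,\ldots,y_n$ be all the points of $Y(F)$ above the $w_i$. Choose a finite $I\subset T$ such that $y$ and the $y_j$ are algebraic over $\QQ(I)$, and put
\begin{align*}
K_0:=\QQ(I,y,y_1,\ldots,y_n),\qquad K:=K_0(T),\qquad\Delta:=\Gal(F/K).
\end{align*}
The field $K$ is finite over $\QQ(T)$ and purely transcendental over $K_0$. In particular $\Delta$ maps onto $\Delta_{K_0}$, so the conclusions of Lemmas \ref{one} and \ref{pair} hold for $\Delta$. Each of the following closed normal subgroups of $\Delta$ has large image under $\rho_y$.

\begin{enumerate}
\item[(1)] The group $[\Delta',\Delta']$, where $\Delta':=[\Delta,\Delta]$. Its image is large by Lemma \ref{one} and two applications of Lemma \ref{filter}. It fixes $k$, because $\Delta'$ fixes $\QQ^{\ab}$ and $k$ is abelian over $\QQ^{\ab}$.

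\item[(2)] The groups $\Gal(F/KF_t)$ for $t\in\supp(z)$. They are normal because $\Delta$ fixes $T$ and so preserves $F_t$. We have $y\notin Y(F_t)$, and $KF_t$ is finitely generated of transcendence degree one over $F_t$. So $KF_t$ is a finite extension of $F_t(y)$, and the image is large by (G2).

\item[(3)] The groups $\ker\rho_{y_j}$, by Lemma \ref{pair}.
\end{enumerate}

There are finitely many groups in this list, so their intersection $N$ has large image by Lemma \ref{filter}. It fixes $k(T)$ and $y$, hence also $z$, and it fixes $F_t$ for $t\in\supp(z)$. It also fixes every $\tilde{y}\in\tilde{Y}(F)$ above one of the $y_j$. By definition, each point in the Hecke orbit of a $w_i$ is $\pi_g(\tilde{y})$ for such a $\tilde{y}$ and some $g$, so $N$ fixes these points too. Thus $N\subset\Gal(F/L(y))$.

This establishes Condition \ref{C}, and Theorems \ref{main} and \ref{mainmodel} follow by Corollary \ref{deduce}.\hspace{\fill}$\square$

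\end{document}
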